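\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LD}{\mathcal L_1(\mathbb D)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathrm{TV}}

\title[Exact thresholds for variation spaces]
{Exact Besov, Triebel--Lizorkin and Sobolev thresholds for shallow ReLU
variation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 41A46, 42B35, 44A12}
\keywords{Variation space, shallow neural network, Besov space,
Triebel--Lizorkin space, Radon transform, limiting Sobolev inequality}

\begin{document}

\begin{abstract}
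Let $\LD$ be the variation space of shallow $\operatorname{ReLU}^k$ networks
on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. We find all Besov
spaces $B^s_{p,q}(\Omega)$ and all Triebel--Lizorkin spaces
$F^s_{p,q}(\Omega)$, $p<\infty$, that embed into $\LD$. The critical
smoothness is
\[
 s_p=k+\max\Bigl\{\frac dp,\ 1+\frac{d-1}p,\ \frac{d+1}2\Bigr\},
\]
and for $p<2$ even $F^{s_p}_{p,\infty}(\Omega)$ embeds. This strengthens a
theorem of Li and Wang for $p\le1$ and shows that their threshold $k+d/p$
holds for no $p>1$. For the limiting Sobolev space we prove
\[
 W^{k+d,1}(\Omega)\hookrightarrow\LD\quad\Longleftrightarrow\quad d\ne2.
\]
The embeddings come from a localized $L^2$ estimate for the Radon transform.
The planar counterexample is an iterated Venetian blind construction.
\end{abstract}

\maketitle

\section{Introduction}

Error bounds for shallow-network solvers of partial differential equations
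usually assume that the solution lies in the variation space of the network
dictionary. Regularity theory delivers something else, namely membership in
a classical smoothness space. To combine the two, one has to know which
classical spaces lie inside the variation space.

Let $d\ge2$ and $k\ge1$ be integers, let $\Omega\subset\R^d$ be a bounded
Lipschitz domain, and let $c>\sup_{x\in\Omega}|x|$. With
$\sigma_k(t)=t_+^k$, the dictionary $\mathbb D$ consists of the functions
$\sigma_k(\omega\cdot x-b)$ with $(\omega,b)\in\Sph^{d-1}\times[-c,c]$. Its
variation space $\LD$ is normed by
\[
 \|f\|_{\LD}:=\inf\Bigl\{\|\mu\|_{\TV}:
 f(x)=\int_{\Sph^{d-1}\times[-c,c]}\sigma_k(\omega\cdot x-b)\dd\mu(\omega,b)
 \text{ on }\Omega\Bigr\}.
\]
This norm controls finite networks. If $\Sigma_n(\mathbb D)$ is the set of
linear combinations of $n$ elements of $\mathbb D$, then by Siegel and
Xu~\cite{SX}
\begin{equation}\label{eq:rate}
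 \inf_{g\in\Sigma_n(\mathbb D)}\|f-g\|_{L^2(\Omega)}
 \lesssim n^{-\frac12-\frac{2k+1}{2d}}\|f\|_{\LD}.
\end{equation}
On the classical side we consider the Besov spaces $B^s_{p,q}$, in which the
regularity of elliptic problems on nonsmooth domains is often
measured~\cite{DD}, and the Triebel--Lizorkin spaces $F^s_{p,q}$. The latter
include the Sobolev spaces $W^{s,p}=F^s_{p,2}$ for $1<p<\infty$. The spaces
$W^{m,1}$ belong to neither scale.

Three sufficient conditions are closest to our work. Mao, Siegel, and
Xu~\cite{MSX} proved $H^{k+(d+1)/2}\hookrightarrow\LD$. He and
Tian~\cite[Theorem~3.3 and Remark~5]{HT} showed that, for $1<p<2$ and
$s=k+1+(d-1)/p$, functions in $F^s_{p,2}$, and hence in $B^s_{p,p}$, have a
representing measure with an $L^p$ density. They also showed that $s$ is
optimal for that conclusion, which is stronger than membership in $\LD$. Li
and Wang~\cite[Theorem~1.1]{LW} proved
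$B^{k+d/p}_{p,q}\hookrightarrow\LD$ for $0<p,q\le1$, and showed that
smoothness $k+d/p$ is necessary. They left the endpoint undecided for $q>1$.
They also observed that the first two conditions lie above the line
$s=k+d/p$, and expected their method to extend to $p>1$.

Our first theorem decides every case. Put
\[
 s_p:=\begin{cases}
 k+d/p,&0<p\le1,\\
 k+1+(d-1)/p,&1\le p\le2,\\
 k+(d+1)/2,&2\le p\le\infty,
 \end{cases}
 \qquad
 \bar p:=\min\{2,\max\{1,p\}\}.
\]

\begin{theorem}\label{thm:main}
Let $s\in\R$ and $0<p,q\le\infty$.
\begin{enumerate}
\item[(i)] $B^s_{p,q}(\Omega)\hookrightarrow\LD$ if and only if $s>s_p$, or
$s=s_p$ and $q\le\bar p$.
\item[(ii)] For $p<2$, $F^s_{p,q}(\Omega)\hookrightarrow\LD$ if and only if
$s\ge s_p$.
\item[(iii)] For $2\le p<\infty$, $F^s_{p,q}(\Omega)\hookrightarrow\LD$ if
and only if $s>s_p$, or $s=s_p$ and $q\le2$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:rate} holds with the norm of
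$F^{s_p}_{p,\infty}(\Omega)$ on the right for every $p<2$.

\begin{remark}
Every space covered by the theorem of Li and Wang is contained in
$B^{k+d}_{1,1}=F^{k+d}_{1,1}$. Part (ii) replaces this space by the strictly
larger $F^{k+d}_{1,\infty}$. It likewise replaces the space $F^{s_p}_{p,2}$
of He and Tian by $F^{s_p}_{p,\infty}$. Sufficiency in (i) and (iii) already
follows from \cite{HT,LW,MSX} and elementary embeddings. What we add there
is necessity, beyond the condition $s\ge k+d/p$ of \cite{LW}. Since
$s_p>k+d/p$ for all $p>1$, the line $s=k+d/p$ cannot be reached for any such
$p$.
\end{remark}

Another natural enlargement of $B^{k+d}_{1,1}$ is $W^{k+d,1}$. For $k=1$ and
odd $d$, Ongie, Willett, Soudry, and Srebro~\cite[Corollary~1]{OWSS} proved
that its elements have finite variation norm. In even dimensions the Radon
inversion formula contains a Hilbert transform, which is unbounded on $L^1$,
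and the literature is not consistent. The review in \cite[Section~2.2]{Woj}
asks for $d+2$ integrable derivatives when $d$ is even, whereas Parhi and
Nowak~\cite[Theorem~7]{PN} state the embedding of $W^{d+1,1}$ with no
restriction on $d$. Our second theorem shows that there is exactly one
exceptional dimension.

\begin{theorem}\label{thm:sobolev}
If $d\ge3$, then $W^{k+d,1}(\Omega)\hookrightarrow\LD$. If $d=2$, then for
every $k\ge1$ there is a function in $W^{k+2,1}(\Omega)$ that does not
belong to $\LD$.
\end{theorem}

Thus the statement in \cite{PN} is true for $d\ge3$ and false for $d=2$.
Three integrable derivatives do not make a function of two variables an
infinite-width ReLU network of finite cost.

The positive results cut a function into pieces whose differentiated Radon
transforms are multiples of Hardy-space atoms. Interpolating between
Hardy-space and $L^2$ bounds for the Radon transform is an idea of
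Strichartz~\cite{Str}. The pieces come from level sets of wavelet
coefficients, as in Frazier and Jawerth~\cite{FJ}, or from the coarea formula
and Gustin's boxing inequality~\cite{Gus}; see \cite{SSS} for a related
decomposition of functions of bounded variation. Necessity in
Theorem~\ref{thm:main} is reduced to one dimension, where the index $\bar p$
is familiar from Sickel and Triebel's characterization of the spaces
contained in $L^1_{\rm loc}$~\cite{ST}. The planar counterexample adapts the
Venetian blind of geometric measure theory (see, e.g., \cite{Fal}) to
measures that are higher derivatives. We iterate it, playing a first-order
gain against a smaller cost, in the spirit of Ornstein's
non-inequality~\cite{Orn} and its treatment by Kirchheim and
Kristensen~\cite{KK}.

Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:local}
contains the localized estimate. Theorems~\ref{thm:main}
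and~\ref{thm:sobolev} are proved in Sections~\ref{sec:main}
and~\ref{sec:sobolev}, and Section~\ref{sec:conclusion} states two remaining
questions. Constants implicit in $\lesssim$ and $\simeq$ may depend on
$d,k,\Omega,c$, the indices of the spaces, and fixed auxiliary functions. For
an interval $I$, the concentric interval $\lambda$ times as long is denoted
by $\lambda I$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The variation space and the Radon transform}
As a quotient of a space of measures, $\LD$ is a Banach space. Weak-$*$
compactness of bounded sets of measures gives
\begin{equation}\label{eq:lsc}
 \|f\|_{\LD}\le\liminf_n\|f_n\|_{\LD}
 \qquad\text{if }f_n\to f\text{ in }\mathcal D'(\Omega).
\end{equation}
For $\varphi\in C_c^\infty(\Omega)$, Fubini's theorem gives
\begin{equation}\label{eq:dual}
 \Bigl|\int f\varphi\Bigr|\le\|f\|_{\LD}\|\varphi\|_*,\qquad
 \|\varphi\|_*:=\sup_{\omega\in\Sph^{d-1},\,b\in\R}
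 \Bigl|\int_{\R^d}\varphi(x)\sigma_k(\omega\cdot x-b)\dd x\Bigr|.
\end{equation}

Let $Z:=\Sph^{d-1}\times\R$, and let $Rf(\omega,t)$ be the integral of $f$
over the hyperplane $\omega\cdot x=t$. We use
$\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The Fourier transform of
$Rf(\omega,\cdot)$ is $\zeta\mapsto\widehat f(\zeta\omega)$, so
\begin{equation}\label{eq:plancherel}
 \|\partial_t^jRf\|_{L^2(Z)}^2
 =\frac1\pi\int_{\R^d}|\xi|^{2j-d+1}|\widehat f(\xi)|^2\dd\xi.
\end{equation}
Let $H$ be the Hilbert transform in $t$, with multiplier
$-i\operatorname{sgn}\zeta$, and set
\[
 Tf:=H^{d-1}\partial_t^{k+d}Rf,\qquad \gamma:=s_2=k+\frac{d+1}2.
\]
By \eqref{eq:plancherel},
$\|Tf\|_{L^2(Z)}=\|\partial_t^{k+d}Rf\|_{L^2(Z)}\lesssim\|f\|_{H^\gamma}$.
The next lemma is known \cite{LW,MSX,OWSS}; we recall its proof.

\begin{lemma}\label{lem:radon}
If $f\in C_c^{k+d+2}(\R^d)$, then
\[
 \|f\|_{\LD}\lesssim\|Tf\|_{L^1(\Sph^{d-1}\times[-c,c])}+\|f\|_{L^1(\Omega)}.
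\]
\end{lemma}

\begin{proof}
Let $F:=(H\partial_t)^{d-1}Rf$, so that $\partial_t^{k+1}F=Tf$. Fourier
inversion gives $f(x)=C_d\int_{\Sph^{d-1}}F(\omega,\omega\cdot x)\dd\omega$.
Taylor's formula at $t=-c$ shows that $f=g+P$ on $\Omega$, where $P$ is a
polynomial of degree at most $k$ and
\[
 g(x)=\frac{C_d}{k!}\int_{\Sph^{d-1}}\int_{-c}^c
 Tf(\omega,b)\sigma_k(\omega\cdot x-b)\dd b\dd\omega.
\]
The elements of $\mathbb D$ with $b<-\sup_\Omega|x|$ span the polynomials of
degree at most $k$. Equivalence of norms on this space yields
$\|P\|_{\LD}\lesssim\|f\|_{L^1(\Omega)}+\|g\|_{L^1(\Omega)}$. Both
$\|g\|_{L^1(\Omega)}$ and $\|g\|_{\LD}$ are controlled by the stated norm of
$Tf$.
\end{proof}

\subsection{Besov and Triebel--Lizorkin spaces}
We write $A^s_{p,q}$ for either scale, with $p<\infty$ if $A=F$. Spaces on
$\Omega$ are defined by restriction. Let $\psi^0$ and $\psi^1$ be a compactly
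supported Daubechies scaling function and wavelet, with sufficiently many
derivatives and vanishing moments. An index $\lambda=(j,\nu,e)$ consists of a
level $j\ge0$, a point $\nu\in\mathbb Z^d$, and $e\in\{0,1\}^d$, where $e=0$
is allowed only for $j=0$. Put
\[
 \psi_\lambda(x):=\prod_{i=1}^d\psi^{e_i}(2^jx_i-\nu_i),\qquad
 \ell_\lambda:=2^{-j},\qquad Q_\lambda:=2^{-j}(\nu+[0,1)^d).
\]
Then $f=\sum f_\lambda\psi_\lambda$ in $\mathcal S'$, with
$f_\lambda=\ell_\lambda^{-d}\langle f,\psi_\lambda\rangle$, and by
\cite[Theorem~1.64]{T3}
\begin{align}
 \|f\|_{B^s_{p,q}(\R^d)}&\simeq
 \Bigl\|\Bigl(2^{j(s-d/p)}
 \|(f_\lambda)_{\ell_\lambda=2^{-j}}\|_{\ell^p}\Bigr)_{j\ge0}\Bigr\|_{\ell^q},
 \label{eq:B}\\
 \|f\|_{F^s_{p,q}(\R^d)}&\simeq
 \Bigl\|\,\bigl\|(\ell_\lambda^{-s}f_\lambda\mathbf 1_{Q_\lambda})_\lambda
 \bigr\|_{\ell^q}\Bigr\|_{L^p(\R^d)}.\label{eq:F}
\end{align}
We use the following standard facts \cite[Sections~2.3.2 and~2.7.1]{T1}. The
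spaces increase with $q$, and $B^s_{p,p}=F^s_{p,p}$. For fixed $p$, a space
of either scale embeds into every space of either scale with smaller $s$.
Finally,
\begin{equation}\label{eq:elementary}
 B^{k+d/p}_{p,1},\,F^{k+d/p}_{p,\infty}\hookrightarrow F^{k+d}_{1,1}
 \quad(p<1),\qquad
 A^\gamma_{p,2}(\Omega)\hookrightarrow H^\gamma(\Omega)\quad(p\ge2).
\end{equation}
The last embedding follows from H\"older's inequality in \eqref{eq:B} and
\eqref{eq:F}, after discarding the wavelets that vanish on $\Omega$.

\section{Localization of the Radon transform}\label{sec:local}

The $L^2$ bound for $T$ gives a better $L^1$ bound when the function has
small support. The reason is the usual estimate for Hardy-space atoms.

\begin{lemma}\label{lem:atom}
Let $1<r<\infty$, and let $h\in L^r(\R)$ have integral zero and support in a
bounded interval $I$. Then
\[
 \|Hh\|_{L^1(\R\setminus2I)}\lesssim\|h\|_{L^1},\qquad
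 \|h\|_{L^1}+\|Hh\|_{L^1}\lesssim|I|^{1-1/r}\|h\|_{L^r}.
\]
\end{lemma}

\begin{proof}
If $t_0$ is the center of $I$, the cancellation of $h$ gives
$|Hh(t)|\lesssim|I|\,|t-t_0|^{-2}\|h\|_{L^1}$ outside $2I$. On $2I$, use
H\"older's inequality and the boundedness of $H$ on $L^r$.
\end{proof}

We apply this to groups of wavelets that lie in a common cube and may occupy
any number of levels. The side length of a cube $P$ is denoted by $\ell(P)$.

\begin{lemma}\label{lem:groups}
Let $\Lambda_1,\dots,\Lambda_N$ be disjoint finite sets of indices, and let
$P_i$ be cubes with $Q_\lambda\subset P_i$ for $\lambda\in\Lambda_i$. If
$f=\sum_i\sum_{\lambda\in\Lambda_i}\ell_\lambda^{k+1}u_\lambda\psi_\lambda$
and $1\le p\le2$, then
\[
 \|Tf\|_{L^p(Z)}^p\lesssim\sum_{i=1}^N\ell(P_i)
 \Bigl(\frac1{\ell(P_i)}\sum_{\lambda\in\Lambda_i}
 \ell_\lambda|u_\lambda|^2\Bigr)^{p/2}.
\]
\end{lemma}

\begin{proof}
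By \eqref{eq:B}, $\|f\|_{H^\gamma}^2\simeq\sum\ell_\lambda|u_\lambda|^2$,
which settles $p=2$. For $p=1$, let $f^i$ be the sum over $\Lambda_i$. For
each $\omega$, the function $\partial_t^{k+d}Rf^i(\omega,\cdot)$ has integral
zero and is supported in an interval of length $O(\ell(P_i))$. Since
$H^{d-1}$ is $\pm\mathrm{Id}$ or $\pm H$, Lemma~\ref{lem:atom} and the
Cauchy--Schwarz inequality on $\Sph^{d-1}$ give
\[
 \|Tf^i\|_{L^1(Z)}\lesssim\ell(P_i)^{1/2}\|f^i\|_{H^\gamma}.
\]
Summing over $i$ settles $p=1$. The right side of the assertion is the $p$th
power of the norm in an $\ell^p$ sum of Hilbert spaces with weights
$\ell(P_i)$. Neither the Hilbert spaces nor the weights depend on $p$, so the
Riesz--Thorin theorem for mixed norms~\cite{BP} gives the remaining cases.
\end{proof}

\begin{proposition}\label{prop:F}
If $1\le p<2$ and $f$ is a finite sum of wavelets, then
\[
 \|Tf\|_{L^p(Z)}\lesssim\|f\|_{F^{s_p}_{p,\infty}(\R^d)}.
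\]
\end{proposition}

\begin{proof}
Write $f_\lambda=\ell_\lambda^{k+1}u_\lambda$, and set
\[
 a_\lambda:=\ell_\lambda^{-(d-1)/p}|u_\lambda|,\qquad
 G:=\sup_\lambda a_\lambda\mathbf 1_{Q_\lambda}.
\]
By \eqref{eq:F}, $\|G\|_{L^p}\simeq\|f\|_{F^{s_p}_{p,\infty}}$. For
$n\in\mathbb Z$, let $\mathcal P_n$ consist of the maximal cubes among the
$Q_\lambda$ with $2^n<a_\lambda\le2^{n+1}$. They are disjoint and contained
in $\{G>2^n\}$. The sets
\[
 \Lambda_{n,P}:=\{\lambda:2^n<a_\lambda\le2^{n+1},\ Q_\lambda\subset P\},
 \qquad n\in\mathbb Z,\ P\in\mathcal P_n,
\]
partition the indices with $u_\lambda\ne0$. Because $d\ge2$ and $p<2$, we
have $1+2(d-1)/p>d$. A geometric series over the levels therefore gives
\[
 \sum_{\lambda\in\Lambda_{n,P}}\ell_\lambda|u_\lambda|^2
 \lesssim4^n\sum_{Q_\lambda\subset P}\ell_\lambda^{1+2(d-1)/p}
 \lesssim4^n\ell(P)^{1+2(d-1)/p}.
\]
By Lemma~\ref{lem:groups},
\[
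 \|Tf\|_{L^p(Z)}^p\lesssim\sum_n\sum_{P\in\mathcal P_n}2^{np}\ell(P)^d
 \le\sum_n2^{np}|\{G>2^n\}|\lesssim\|G\|_{L^p}^p.\qedhere
\]
\end{proof}

\section{Besov and Triebel--Lizorkin embeddings and sharpness}\label{sec:main}

We first prove sufficiency in Theorem~\ref{thm:main}. By
\eqref{eq:elementary} and the facts listed before it, it is enough to treat
$X=F^{s_p}_{p,\infty}$ with $1\le p<2$, and $X=H^\gamma$. Given
$f\in X(\R^d)$, let $f^{(J)}$ be the part of its wavelet expansion formed by
the wavelets of level at most $J$ whose supports meet $\Omega$. This sum is
finite, $\|f^{(J)}\|_X\lesssim\|f\|_X$, and $f^{(J)}\to f$ in
$\mathcal D'(\Omega)$. Lemma~\ref{lem:radon}, H\"older's inequality, and
Proposition~\ref{prop:F} (or the $L^2$ bound for $T$) give
$\|f^{(J)}\|_{\LD}\lesssim\|f\|_X$. Now apply \eqref{eq:lsc} and take the
infimum over extensions.

For necessity it suffices to exclude $B^{s_p}_{p,q}$ for $q>\bar p$, and
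$F^{s_p}_{p,q}$ for $p\ge2$ and $q>2$. Indeed, every $A^s_{p,q}$ with $s<s_p$
contains $B^{s_p}_{p,\infty}$.

\subsection{Sharpness for \texorpdfstring{$p\le2$}{p<=2}}
Choose an open interval $I$ and a point $y\in\R^{d-1}$ with dyadic rational
coordinates such that $I\times\{y\}\subset\Omega$. On this segment, the
derivative of order $k+1$ of an element of $\mathbb D$ is a measure of mass
at most $k!$. Hence
\begin{equation}\label{eq:line}
 \int_I|\partial_1^{k+1}f(t,y)|\dd t\le k!\,\|f\|_{\LD},
 \qquad f\in C^{k+1}(\R^d).
\end{equation}
Since $\sum_{n\in\mathbb Z}\psi^0(n)=1$, there is an integer $n_0$ with
$\psi^0(n_0)\ne0$. For all large $j$ we have $2^jy\in\mathbb Z^{d-1}$. Then,
for every $\nu_1\in\mathbb Z$, some $\psi_\lambda$ of level $j$ restricts to
$\R\times\{y\}$ as $\psi^0(n_0)^{d-1}\psi^1(2^jt-\nu_1)$.

Divide $I$ into $M$ equal intervals $I_1,\dots,I_M$ and take large distinct
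levels $j_1,\dots,j_M$. At level $j_i$, select $N_i\simeq2^{j_i}/M$ of these
wavelets whose restrictions have disjoint supports inside $I_i$. By
\eqref{eq:line}, any linear combination $f$ of the selected wavelets
satisfies
\[
 \|f\|_{\LD}\gtrsim\sum_\lambda\ell_\lambda^{-k}|f_\lambda|.
\]
If $1\le p\le2$, take $f_\lambda=\ell_\lambda^{k+1}$ for all of them. Then
$\|f\|_{\LD}\gtrsim1$, while \eqref{eq:B} gives
$\|f\|_{B^{s_p}_{p,q}}\lesssim M^{1/q-1/p}$. If $p\le1$, keep one wavelet at
each level and take $f_\lambda=\ell_\lambda^k$. Then $\|f\|_{\LD}\gtrsim M$
and $\|f\|_{B^{s_p}_{p,q}}\lesssim M^{1/q}$. Letting $M\to\infty$ shows that
$q\le\bar p$ is necessary in both cases.

\subsection{Sharpness for \texorpdfstring{$p\ge2$}{p>=2}}
Fix a ball $B(x_0,r)\subset\Omega$. For an even function
$h\in C_c^\infty(-r,r)$, set
$f_h(x):=\int_{\Sph^{d-1}}h(\omega\cdot(x-x_0))\dd\omega$. We claim that
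\begin{equation}\label{eq:radial}
 \|h^{(k+1)}\|_{L^1}\lesssim\|f_h\|_{\LD}.
\end{equation}
Let $g\in C_c^\infty(-r,r)$ have the same parity as $h^{(k+1)}$, with
$|g|\le1$. Then $g^{(k+1)}$ is even, so its Fourier transform is
$\Psi(\zeta^2)$ for an entire function $\Psi$. For $\xi\in\mathbb C^d$ we have
$|\operatorname{Im}\sqrt{\xi\cdot\xi}|\le|\operatorname{Im}\xi|$. By the
Paley--Wiener theorem, $\Psi(\xi\cdot\xi)$ is therefore the Fourier transform
of some $\varphi\in C_c^\infty(B(0,r))$. Thus
$R\varphi(\omega,t)=g^{(k+1)}(t)$, and integration by parts gives
\[
 \|\varphi(\cdot-x_0)\|_*\le k!,\qquad
 \Bigl|\int f_h(x)\varphi(x-x_0)\dd x\Bigr|
 =|\Sph^{d-1}|\,\Bigl|\int h^{(k+1)}g\Bigr|.
\]
Taking the supremum over $g$ in \eqref{eq:dual} proves \eqref{eq:radial}.

Let $\eta\ne0$ be smooth, even, and supported in $\{r/2<|t|<r\}$. Put
\[
 h_j(t):=2^{-j(k+1)}\eta(t)\cos(2^jt),\qquad h:=h_1+\dots+h_M.
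\]
Then $h^{(k+1)}=\eta P_M+O(1)$, where
$P_M(t)=\sum_{j=1}^M\cos(2^jt+(k+1)\pi/2)$. Expanding the square and using the
decay of $\widehat{\eta^2}$ gives
$\|\eta P_M\|_{L^2}^2=\frac M2\|\eta\|_{L^2}^2+O(1)$. Lacunarity gives
$\|\eta P_M\|_{L^4}\lesssim M^{1/2}$. By H\"older's inequality and
\eqref{eq:radial},
\begin{equation}\label{eq:radial-lower}
 \|f_h\|_{\LD}\gtrsim M^{1/2}\qquad\text{for large }M.
\end{equation}

Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $\Omega$. The function $f_{h_j}$
vanishes on $B(x_0,r/2)$. Outside this ball, stationary phase on the sphere
gains a factor $2^{-j(d-1)/2}$, so
\[
 \|D^\alpha(\chi f_{h_j})\|_{L^\infty}\lesssim_\alpha2^{j(|\alpha|-\gamma)}.
\]
The wavelet coefficients of $\chi f_{h_j}$ at level $i$ are therefore
$O(2^{-i\gamma}2^{-|i-j|})$. For $i\le j$ this follows from the case
$\alpha=0$ and $\gamma\ge1$, and for $i>j$ from the vanishing moments. Only
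cubes in a fixed bounded set contribute. For $q>2$ and every $p$,
\eqref{eq:B} and \eqref{eq:F} now give
\[
 \|f_h\|_{A^\gamma_{p,q}(\Omega)}
 \lesssim\Bigl\|\Bigl(\sum_{j=1}^M2^{-|i-j|}\Bigr)_{i\ge0}\Bigr\|_{\ell^q}
 \lesssim M^{1/q}.
\]
In view of \eqref{eq:radial-lower}, $A^\gamma_{p,q}(\Omega)$ does not embed
into $\LD$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The limiting Sobolev embedding and its failure in the plane}
\label{sec:sobolev}

\subsection{Proof of Theorem~\ref{thm:sobolev} for
\texorpdfstring{$d\ge3$}{d>=3}}
By Stein's extension theorem \cite[Chapter~VI]{Stein}, a cutoff,
mollification, \eqref{eq:lsc}, and Lemma~\ref{lem:radon}, it suffices to show
$\|Tf\|_{L^1(Z)}\lesssim\|D^{k+d}f\|_{L^1}$ for $f\in C_c^\infty(\R^d)$. Put
$T_0:=H^{d-1}\partial_tR$. Since
\[
 Tf=\sum_{|\alpha|=k+d-1}\frac{|\alpha|!}{\alpha!}\,
 \omega^\alpha\,T_0(D^\alpha f),
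\]
we need only prove
\begin{equation}\label{eq:BV}
 \|T_0v\|_{L^1(Z)}\lesssim\|\nabla v\|_{L^1},\qquad v\in C_c^\infty(\R^d).
\end{equation}

Let $w\in L^1\cap L^2$ and $\ell>0$. Splitting the integral in
\eqref{eq:plancherel} at $|\xi|=1/\ell$ and using $d\ge3$, we obtain
\[
 \|\partial_tRw\|_{L^2(Z)}^2=\frac1\pi\int|\xi|^{3-d}|\widehat w|^2\dd\xi
 \lesssim\ell^{-3}\|w\|_{L^1}^2+\ell^{d-3}\|w\|_{L^2}^2.
\]
In particular, $T_0$ is continuous from $L^1\cap L^2$ to $L^2(Z)$. If
$|w|\le\mathbf 1_P$ for a cube $P$ of side $\ell$, the right side is
$O(\ell^{2d-3})$. Lemma~\ref{lem:atom}, applied for almost every $\omega$,
then gives
\begin{equation}\label{eq:cube}
 \|T_0w\|_{L^1(Z)}\lesssim\ell(P)^{d-1}.
\end{equation}

The boxing inequality~\cite{Gus} says that a bounded open set $E$ with smooth
boundary is covered by disjoint dyadic cubes with
$\sum\ell(P)^{d-1}\lesssim\mathcal H^{d-1}(\partial E)$. (Take the maximal
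dyadic cubes with $|E\cap P|>2^{-d-1}|P|$. They satisfy $|E\cap P|\le|P|/2$,
so the relative isoperimetric inequality applies in each.) We use it for
$E=\{|v|>t\}$, with $t\in(2^{n-1},2^n)$ a regular value chosen by averaging.
By the coarea formula, this gives disjoint families $\mathcal P_n$ covering
$\{|v|>2^n\}$ such that
\[
 \sum_{n\in\mathbb Z}2^n\sum_{P\in\mathcal P_n}\ell(P)^{d-1}
 \lesssim\|\nabla v\|_{L^1}.
\]
The series
$v=\sum_n\sum_{P\in\mathcal P_n}v\mathbf 1_{P\cap\{2^n<|v|\le2^{n+1}\}}$
converges in $L^1\cap L^2$, so $T_0$ may be applied term by term. Now
\eqref{eq:cube} and Fatou's lemma give \eqref{eq:BV}.\qed

\subsection{Reduction of the planar case}
For the rest of this section $d=2$, $m:=k+2$, and $z=(x,y)$. A
\emph{segment} is a compact nonvertical segment $S$. We write $\theta_S$ for
its slope and $|S|$ for the length of its projection to the $x$-axis. Let
$\nu_S$ be the measure $\mathrm dx$ lifted to $S$, and let
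\[
 \tau_S:=(-\theta_S,1)^{\otimes m}\nu_S.
\]
If $S$ lies on the line $y=\theta_Sx+b$, then $\tau_S$ is the restriction to
$S$ of the tensor-valued measure $D^m[(y-\theta_Sx-b)_+^{m-1}]/(m-1)!$.

Let $\mathcal V$ be the vector space of compactly supported continuous
functions $f$ on $\R^2$ for which $D^mf$ is the sum of a function in
$L^{3/2}$ and a finite linear combination of measures $\tau_S$. Let
$\pi_\theta(x,y):=y-\theta x$, and let $X_\theta$ denote push-forward under
$\pi_\theta$. For $f\in\mathcal V$, define
\[
 Uf(\theta,\cdot):=H(X_\theta\partial_y^mf),\qquad
 \mathcal N(f):=\int_{-1}^1\int_\R|Uf(\theta,b)|\dd b\dd\theta.
\]
For $\theta\ne\theta_S$, the measure $X_\theta\nu_S$ has constant density on
the interval $\pi_\theta S$, and its $L^{3/2}$ norm is
$|S|^{2/3}|\theta-\theta_S|^{-1/3}$. Moreover,
$X_\theta\partial_y^mf=\partial_b^mX_\theta f$ has integral zero. Hence
$\mathcal N(f)<\infty$ by Lemma~\ref{lem:atom}. If $g$ is a Schwartz function
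supported in $(-1,1)\times\R$, then
\begin{equation}\label{eq:adjoint}
 \iint Uf\,g=(-1)^{m+1}\int_{\R^2}f\varphi_g,\qquad
 \varphi_g(x,y):=\int_{-1}^1(\partial_b^mHg)(\theta,y-\theta x)\dd\theta,
\end{equation}
and $\varphi_g$ is bounded.

A function has many representing measures on $\Omega$, so a lower bound for
one particular density does not bound its variation norm from below. Scale
invariance removes this difficulty.

\begin{lemma}\label{lem:reduction}
If $W^{m,1}(\Omega)\hookrightarrow\LD$, then
$\mathcal N(f)\lesssim\|D^mf\|_{\TV}$ for all $f\in\mathcal V$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Passing to the whole plane.}
Let $f,\varphi\in C_c^\infty(\R^2)$ and $z_0\in\Omega$. Apply \eqref{eq:dual}
and the assumed embedding to $\varepsilon^kf((z-z_0)/\varepsilon)$ and
$\varepsilon^{-k-2}\varphi((z-z_0)/\varepsilon)$. This rescaling preserves
$\int f\varphi$, $\|\varphi\|_*$, and $\|D^mf\|_{L^1}$, while the $L^1$ norms
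of the lower derivatives of $f$ tend to zero with $\varepsilon$. Therefore
\begin{equation}\label{eq:global}
 \Bigl|\int f\varphi\Bigr|\lesssim\|D^mf\|_{\TV}\|\varphi\|_*.
\end{equation}
Mollification extends this to $f\in\mathcal V$.

If $\varphi$ is a Schwartz function whose moments of order at most $k$
vanish, then $\|\varphi\|_*\le\int|\varphi||z|^k$. This is clear for the
ridges with $b\ge0$, and the identity $\sigma_k(t)+(-1)^k\sigma_k(-t)=t^k$
reduces the others to that case. Such a $\varphi$ is a limit in $\mathcal S$
of compactly supported functions with the same vanishing moments, so
\eqref{eq:global} holds for it too.

\textbf{Step 2: Test functions.}
Let $g$ be real, with partial Fourier transform $\widehat g(\theta,\zeta)$ in
$C_c^\infty((-1,1)\times(\R\setminus\{0\}))$. Fourier inversion in $b$ and the
substitution $\xi=(-\theta\zeta,\zeta)$ give
\[
 \widehat{\varphi_g}(-\theta\zeta,\zeta)
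 =2\pi(i\zeta)^{k+1}\widehat g(\theta,\zeta),\qquad
 \widehat{\varphi_g}\in C_c^\infty(\{|\xi_1|<|\xi_2|\}).
\]
Thus $\varphi_g$ is a Schwartz function with vanishing moments, and
$X_\theta\varphi_g=2\pi\partial_b^{k+1}g(\theta,\cdot)$ for $|\theta|<1$. Its
projections in all other directions vanish. Integration by parts gives
$\|\varphi_g\|_*\le2\pi k!\|g\|_{L^\infty}$. By \eqref{eq:adjoint} and
\eqref{eq:global},
\[
 \Bigl|\iint Uf\,g\Bigr|\lesssim\|D^mf\|_{\TV}\|g\|_{L^\infty}.
\]
Every function in $C_c^\infty((-1,1)\times\R)$ is a uniform limit of such
$g$, as one sees by cutting off small and large $|\zeta|$. Since $Uf\in L^1$,
the lemma follows.
\end{proof}

\subsection{Bending a segment}
Replacing a horizontal segment by a zigzag with slopes $\pm\delta$ creates an
error of order $\delta$ in $D^mf$. The next lemma cancels the leading part of
this error by bending a small fraction of the mass in the opposite direction.

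\begin{lemma}\label{lem:bend}
There are $a_0\in(0,1/4]$ and a function $\kappa:(0,a_0]\to[0,1]$ with
$\kappa(a)\to0$ as $a\to0$ such that the following holds. Let
$0<\delta\le a\le a_0$ and $\varepsilon>0$, and let $S$ be a segment with
$|\theta_S|\le1$. Then there is $v\in\mathcal V$ with
$\|v\|_{L^1}\le\varepsilon$ and
\[
 D^mv=\frac a{a+\delta}\tau_\Gamma+\frac\delta{a+\delta}\tau_{\Gamma'}
 -\tau_S+G,\qquad\|G\|_{L^1}\le\kappa(a)\,\delta\,|S|.
\]
Here $\Gamma$ and $\Gamma'$ are polygonal graphs over the same interval as
$S$, and $\tau_\Gamma$, $\tau_{\Gamma'}$ are the sums over their segments.
The graph $\Gamma$ has each of the slopes $\theta_S\pm\delta$ over half of
this interval, and $\Gamma'$ likewise has slopes $\theta_S\pm a$. Both graphs
and the support of $v$ lie within distance $\varepsilon$ of $S$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A single tent.}
Let $S_*:=[-1,1]\times\{0\}$ and
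\[
 Y(x):=(1-|x|)_+=(x+1)_+-2x_++(x-1)_+.
\]
Let $\Gamma_t$ be the graph of $tY$ over $[-1,1]$, and let
$V_t:=\{(-1,0),(0,t),(1,0)\}$ be its set of vertices. Choose $\varrho$
positively homogeneous of degree one and smooth on $\R^2\setminus\{0\}$, with
$\varrho(x,y)=x_+$ for $|y|\le|x|$. Choose $\chi\in C_c^\infty(\R^2)$ equal
to $1$ near $[-1,1]^2$. For small $|t|$, put
\begin{gather*}
 W_t:=\chi\cdot\bigl[\varrho(x+1,y)-2\varrho(x,y-t)+\varrho(x-1,y)\bigr],
 \qquad\Phi_t:=y-tW_t,\\
 u_t:=\frac{(\Phi_t)_+^{m-1}-y_+^{m-1}}{(m-1)!}.
\end{gather*}
The function $u_t$ is supported in $\operatorname{supp}\chi$. All chords of
the graph of $tY$ over $\R$ have slope at most $|t|<1$ in absolute value.
Hence $\Phi_t=y-tY(x)$ near every point of this graph outside $V_t$. Also
$\partial_y\Phi_t\ge1/2$ for small $t$, so $\{\Phi_t>0\}$ is the region above
the graph. On $\R^2\setminus V_t$ we conclude that
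\begin{equation}\label{eq:tent}
 D^mu_t=\tau_{\Gamma_t}-\tau_{S_*}+G_t,\qquad
 G_t:=\mathbf 1_{\{\Phi_t>0\}}\frac{D^m(\Phi_t^{m-1})}{(m-1)!}.
\end{equation}

Let $r(z):=\operatorname{dist}(z,V_t)$. On $\operatorname{supp}\chi$ we have
\[
 |\Phi_t|\lesssim r,\qquad|\nabla\Phi_t|\lesssim1,\qquad
 |D^j\Phi_t|\lesssim|t|\,r^{1-j}\quad(2\le j\le m).
\]
So the derivatives of $u_t$ of order at most $m-1$, taken on
$\R^2\setminus V_t$, are bounded. Points of the plane can be cut off by
functions whose gradients have arbitrarily small $L^1$ norm. Thus no
derivative of order at most $m$ has an additional part supported in $V_t$,
and \eqref{eq:tent} holds on $\R^2$.

Each term of $D^m(\Phi_t^{m-1})$ is a product of $m-1$ derivatives of
$\Phi_t$ of total order $m$, so at least one factor has order two or more.
Consequently $|G_t|\lesssim|t|/r$, and the functions $G_t/t$ are bounded in
$L^{3/2}$, with a common compact support. At a point with $y\ne0$, the
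function $\Phi_t$ is jointly smooth in $(t,z)$ near $t=0$, and
$D^m(\Phi_0^{m-1})=0$. Hence $G_t/t$ converges almost everywhere as $t\to0$.
By Vitali's theorem it converges in $L^1$, and therefore
\[
 \kappa_0(a):=\sup_{0<|t|,|t'|\le a}\|G_t/t-G_{t'}/t'\|_{L^1}\longrightarrow0
 \qquad(a\to0).
\]

\textbf{Step 2: Cancellation and rescaling.}
Let $u:=(au_\delta+\delta u_{-a})/(a+\delta)$. The absolutely continuous part
of $D^mu$ is
\[
 \frac{a\delta}{a+\delta}\Bigl(\frac{G_\delta}\delta-\frac{G_{-a}}{-a}\Bigr),
\]
which has $L^1$ norm at most $\delta\kappa_0(a)$. Divide $S$ into $N$ equal
pieces with midpoints $z_i$. Put $\rho:=|S|/(2N)$ and
\[
 A_i(x,y):=z_i+\rho\,(x,y+\theta_Sx),\qquad
 v:=\rho^{m-1}\sum_{i=1}^Nu\circ A_i^{-1}.
\]
Then $D^mv$ has the required form, with $\Gamma=\bigcup_iA_i\Gamma_\delta$ and
$\Gamma'=\bigcup_iA_i\Gamma_{-a}$. As $|\theta_S|\le1$, each summand
contributes at most $C_m\rho\,\delta\kappa_0(a)$ to $\|G\|_{L^1}$. Also
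$\|v\|_{L^1}\lesssim N\rho^{m+1}$. It remains to set $\kappa:=C_m\kappa_0$,
fix $a_0$ small, and take $N$ large.
\end{proof}

\subsection{A Venetian blind}
A \emph{weighted segment} is a pair $(w,S)$ with $w>0$, and its \emph{mass}
is $w|S|$. To \emph{bend} it means to add $wv$ to the function under
construction, with $v$ from Lemma~\ref{lem:bend}. The pair $(w,S)$ is then
replaced by the segments of $\Gamma$, with weight $wa/(a+\delta)$, and those
of $\Gamma'$, with weight $w\delta/(a+\delta)$. Bending preserves total mass.
It increases the second moment $\sum w_i|S_i|\theta_{S_i}^2$ by
\begin{equation}\label{eq:moment}
 \frac{a\delta^2+\delta a^2}{a+\delta}\,w|S|=a\delta\,w|S|.
\end{equation}
The next lemma increases $\mathcal N$ by an amount of order $a$, at a cost
that is $o(a)$.

\begin{lemma}\label{lem:blind}
There is an absolute constant $c_0>0$ with the following property. Let
$0<a\le a_0$ and $f\in\mathcal V$, and let $(w,S)$ be a weighted segment with
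$|\theta_S|\le1/2$. Then there are $v\in\mathcal V$ and finitely many
weighted segments $(w_i,S_i)$, with total mass $w|S|$ and slopes in $[-1,1]$,
such that
\begin{gather}
 D^mv=\sum_iw_i\tau_{S_i}-w\tau_S+G,\qquad
 \|G\|_{L^1}\le a\kappa(a)\,w|S|,\label{eq:cost}\\
 \sum_iw_i|S_i|\theta_{S_i}^2\le(\theta_S^2+a^2)\,w|S|,\label{eq:spread}\\
 \mathcal N(f+v)\ge\mathcal N(f)+c_0a\,w|S|.\label{eq:gain}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity we may take $w=1$. For a large integer $L$, put
\[
 \beta:=2^{-L}a,\qquad n:=\Bigl\lfloor\frac{2^{L-1}}{L+1}\Bigr\rfloor.
\]
As $L\to\infty$,
\begin{equation}\label{eq:balance}
 n\beta\to0,\qquad n\beta\log n\to\tfrac12a\log2.
\end{equation}
We construct a function $v_L$ by finitely many bendings, and take $v=v_L$ with
$L$ large.

\textbf{Step 1: Turning half of the mass.}
Each weighted segment will be either \emph{active} or \emph{retired}, and
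retired segments are never changed. Initially $(1,S)$ is active. There are
$n$ rounds. At the start of round $i$, all active segments have slope
$\theta_S+(i-1)\beta$.

Round $i$ consists of steps $l=0,\dots,L-1$. In step $l$, bend every active
segment of slope $\theta_S+(i-2^l)\beta$, using $\delta=2^l\beta$. Retire the
segments of $\Gamma'$ and keep those of $\Gamma$ active. Half of the mass on
$\Gamma$ now has the target slope $\theta_S+i\beta$. The other half has slope
$\theta_S+(i-2^{l+1})\beta$ and passes to the next step. After step $L-1$,
retire the active segments that have not reached the target slope. All slopes
stay within $2a\le1/2$ of $\theta_S$, so Lemma~\ref{lem:bend} always applies.

The mass bent in step $l$ is at most $2^{-l}|S|$, and the fraction of it that
is retired is at most $\delta/a=2^{l-L}$. At most $2^{-L}|S|$ is retired at
the end of the round. The total retired mass is therefore at most
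\[
 n(L+1)2^{-L}|S|\le|S|/2.
\]
The sum over all bendings of $\delta$ times the mass bent is at most
$nL\beta|S|\le a|S|/2$. By Lemma~\ref{lem:bend} and \eqref{eq:moment}, $v_L$
satisfies \eqref{eq:cost} and \eqref{eq:spread}.

We still have to choose the tolerances $\varepsilon$. Let $K_i$ be the union
of the active segments at the end of round $i$. These have slope
$\theta_S+i\beta$, and they lie over nonoverlapping intervals of total length
at most $|S|$. Hence $K_i$ has an open neighborhood $O_i$ such that
\[
 |\pi_\theta O_i|\le2\beta|S|\qquad
 \text{whenever }|\theta-\theta_S-i\beta|\le\beta.
\]
At each bending, take $\varepsilon$ so small that the compact union of the
active segments remains in all the sets $O_i$ chosen so far. Then
$K_n\subset O_1\cap\dots\cap O_n$, and so
\begin{equation}\label{eq:thin}
 |\pi_\theta K_n|\le2\beta|S|\qquad\text{for }0\le\theta-\theta_S\le n\beta.
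\end{equation}
We also take the tolerances so small that $\|v_L\|_{L^1}\le1/L$ and $v_L$ is
supported within distance $\beta|S|$ of $S$.

\textbf{Step 2: A logarithmic gain in each direction.}
Fix $\theta$ with $n\beta/2\le\theta-\theta_S\le n\beta$, different from the
slopes of all segments. Let $J:=\pi_\theta S$ and $E:=\pi_\theta K_n$. Then
$|J|\ge n\beta|S|/2$, and \eqref{eq:thin} gives $n|E|\le4|J|$. By
\eqref{eq:cost} and Step~1,
\[
 h:=X_\theta\partial_y^mv_L=h_1-\frac{|S|}{|J|}\mathbf 1_J+h_2,
\]
where
\[
 h_1\ge0,\qquad\int h_1=|S|,\qquad\int_Eh_1\ge\frac{|S|}2,\qquad
 \|h_2\|_{L^1}\le\frac{|S|}4.
\]
Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator on
$\R$, and put
\[
 B:=\log^+(n\,\mathcal M\mathbf 1_E).
\]
By a theorem of Coifman and Rochberg~\cite{CR}, the BMO norm of
$\log\mathcal M\mathbf 1_E$ is bounded by an absolute constant. The same then
holds for $B$. We have $0\le B\le\log n$, with $B=\log n$ almost everywhere
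on $E$. The weak type inequality gives
\[
 \int B=\int_0^\infty|\{\mathcal M\mathbf 1_E>e^t/n\}|\dd t
 \le2n|E|\le8|J|.
\]
It follows that
\[
 \int hB\ge|S|\bigl(\tfrac14\log n-8\bigr).
\]
On the other hand, Fefferman's inequality~\cite{FS} states that
\[
 \Bigl|\int hB\Bigr|\le
 C\bigl(\|h\|_{L^1}+\|Hh\|_{L^1}\bigr)\|B\|_{\rm BMO}.
\]
Here $\|h\|_{L^1}\le3|S|$ and $\int h=0$. For $n\ge6$, the support of $h$
lies in $2J$, so Lemma~\ref{lem:atom} gives
$\|Hh\|_{L^1(\R\setminus4J)}\le C|S|$. Consequently, for an absolute constant
$c_1>0$ and all large $L$,
\begin{equation}\label{eq:log}
 \int_{4J}|Uv_L(\theta,b)|\dd b\ge c_1|S|\log n.
\end{equation}

\textbf{Step 3: The gain adds to $\mathcal N(f)$.}
Let
\[
 \Xi_L:=\{(\theta,b):n\beta/2\le\theta-\theta_S\le n\beta,\
 b\in4(\pi_\theta S)\}.
\]
By \eqref{eq:log} and \eqref{eq:balance},
\[
 \liminf_{L\to\infty}\iint_{\Xi_L}|Uv_L|\ge2c_0a|S|,\qquad
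 c_0:=\tfrac18c_1\log2.
\]
If $S$ lies on the line $y=\theta_Sx+b_S$, the sets $\Xi_L$ shrink to the
point $(\theta_S,b_S)$. Let $g\in C_c^\infty((-1,1)\times\R)$ vanish near
this point and satisfy $|g|\le1$. For large $L$ its support misses $\Xi_L$,
and so
\[
 \mathcal N(f+v_L)\ge\iint Uf\,g+\iint Uv_L\,g
 +\iint_{\Xi_L}|Uv_L|-\iint_{\Xi_L}|Uf|.
\]
The second term tends to zero by \eqref{eq:adjoint}, because
$\|v_L\|_{L^1}\to0$. The last term tends to zero because $Uf\in L^1$. Letting
$L\to\infty$ and then taking the supremum over $g$, we obtain
\[
 \liminf_{L\to\infty}\mathcal N(f+v_L)\ge\mathcal N(f)+2c_0a|S|.
\]
Thus \eqref{eq:gain} holds for large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sobolev} for
\texorpdfstring{$d=2$}{d=2}}
Given $M\ge1$, choose $a\le a_0$ so small that $N:=\lceil M/a\rceil$
satisfies
\[
 Na^2\le\tfrac18,\qquad Na\kappa(a)\le1.
\]
This is possible because $\kappa(a)\to0$. Start with $f_0=0$ and the single
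weighted segment $(1,S_0)$, where $S_0=[0,1]\times\{0\}$. To pass from $f_j$
to $f_{j+1}$, list the current weighted segments with slope in $[-1/2,1/2]$
and apply Lemma~\ref{lem:blind} to them one after another. Each time, add $v$
to the current function and replace the segment by the family that the lemma
provides. By \eqref{eq:cost} and \eqref{eq:spread}, after $j$ passes
\begin{gather*}
 D^mf_j=\sum_iw_i\tau_{S_i}-\tau_{S_0}+G_j,\qquad
 \|G_j\|_{L^1}\le ja\kappa(a),\\
 \sum_iw_i|S_i|=1,\qquad|\theta_{S_i}|\le1,\qquad
 \sum_iw_i|S_i|\theta_{S_i}^2\le ja^2,
\end{gather*}
where the sums run over the current weighted segments. For $j\le N$,
Chebyshev's inequality shows that the segments with slope in $[-1/2,1/2]$
carry mass at least $1/2$. By \eqref{eq:gain}, each pass therefore increases
$\mathcal N$ by at least $c_0a/2$. We arrive at
\[
 \mathcal N(f_N)\ge\tfrac12c_0M,\qquad\|D^mf_N\|_{\TV}\le2^{m/2}+2.
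\]
As $M$ is arbitrary, Lemma~\ref{lem:reduction} shows that $W^{m,1}(\Omega)$
does not embed continuously into $\LD$. Both are Banach spaces continuously
embedded in $L^1(\Omega)$. By the closed graph theorem, the first is not
contained in the second.\qed

\section{Conclusion}\label{sec:conclusion}

Three obstructions determine when an isotropic Besov or Triebel--Lizorkin
space embeds into $\LD$. They are isolated bumps for $p\le1$, oscillations
along a line for $1\le p\le2$, and radial oscillations for $p\ge2$. The
Sobolev space $W^{k+d,1}$ meets a fourth obstruction, which occurs only in
the plane: a measure carried by segments can have very concentrated
projections over a whole interval of directions.

Two questions remain in the planar case. Our argument does not determine how
fast the best constant in $\|f\|_{\LD}\le C\|f\|_{W^{k+2,1}}$ grows with the
bandwidth of $f$. It would also be interesting to find the weakest Orlicz
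condition on $D^{k+2}f$ that restores the embedding.

\end{document}
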